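\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Homotopy on spatial graphs and the Conway skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fleming and Nikkuni showed that suitably weighted sums of Sato-Levine invariants of constituent links are edge-homotopy or vertex-homotopy invariants of spatial graphs. We give a short proof which uses only the skein relation of the Conway polynomial. It needs neither the Hosokawa-Hartley-Hoste formula nor the geometric description of the Sato-Levine invariant. We also obtain, from a single finger move, infinitely many spatial graphs which cannot be split by either homotopy although their constituent links are link-homotopically trivial.
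\end{abstract}

\maketitle

\section{Introduction}

All graphs below are finite and all maps are piecewise linear. A {\it spatial embedding} of a graph $G$ is an embedding $f:G\to S^{3}$, and the links contained in $f(G)$ are its {\it constituent links}. We call $f$ {\it split} if some $2$-sphere in $S^{3}-f(G)$ has points of $f(G)$ on both sides. Taniyama \cite{taniyama94b} extended Milnor's link-homotopy \cite{milnor54} to spatial embeddings in two ways. {\it Edge-homotopy} is generated by ambient isotopies and crossing changes of an edge with itself, and {\it vertex-homotopy} by ambient isotopies and crossing changes between adjacent edges.

Taniyama \cite{taniyama94a} obtained invariants of these relations from weighted sums of the second Conway coefficient over the knots in $f(G)$. Fleming and Nikkuni \cite{FN} did the same with the third coefficient $a_{3}$ of the $2$-component constituent links of linking number zero. Their proof is brief, but it imports two results. The change of $a_{3}$ at a self crossing is deduced from the formula of Hosokawa, Hartley and Hoste \cite{hosokawa,hartley,hoste} for the lowest Conway coefficient of a $3$-component link. The independence of orientations is deduced from the identification \cite{cochran} of $a_{3}$ with the Sato-Levine invariant \cite{sato}. Nikkuni's extension to nonzero linking numbers \cite{nikkuni} also starts from the Hosokawa-Hartley-Hoste formula. For other treatments of the crossing change formula, see \cite{KL}, \cite[Theorem 8.7]{livingston} and, by means of Gauss diagrams, \cite{MP}.

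The purpose of this note is to prove the invariance theorems of \cite{FN} with neither imported result, and without lengthening the argument. A self crossing cuts off a loop, and we lift this loop above the rest of the diagram, {\it first over the remainder of its own component and then over the other component}. In this order the crossing changes of the first stage contribute nothing, and those of the second stage all contribute the same amount up to sign. The general formula for $3$-component links, and the cancellation among its terms, therefore never appear. One identity then gives all four invariance statements, including the two on vertex-homotopy whose details are omitted in \cite{FN}.

Lifting a component is the standard way to identify the first Conway coefficient with the linking number (cf.\ \cite{kauffman}). We claim no novelty for this device or for the resulting crossing change formula, and the final summation over cycles is that of \cite{FN}. The theorems are stated in Section 2 and proved in Section 3. In Section 4 we recover their main application from one family of examples.

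\section{Definitions of the invariants}

Let $\Gamma(H)$ be the set of {\it cycles} of a graph $H$, that is, of subgraphs homeomorphic to a circle. For edges $e$ and $e'$, possibly equal, let $\Gamma_{e,e'}(H)$ consist of the cycles containing both. Put ${\mathbb Z}_{m}={\mathbb Z}/m{\mathbb Z}$ for $m\ge 0$, so that ${\mathbb Z}_{0}={\mathbb Z}$. A {\it weight} on $H$ over ${\mathbb Z}_{m}$ is a map $\omega:\Gamma(H)\to{\mathbb Z}_{m}$. Consider the condition
\[
\sum_{\gamma\in\Gamma_{e,e'}(H)}\omega(\gamma)=0 .
\]
We call $\omega$ {\it weakly balanced on edges} if this holds whenever $e=e'$, and {\it weakly balanced on adjacent pairs} if it holds whenever $e$ and $e'$ are adjacent.\footnote{An edge may or may not be counted as adjacent to itself, provided that the same convention is used for weights and for vertex-homotopy. The proof covers both conventions.} A weight over ${\mathbb Z}_{2}$ is {\it totally balanced} if $\sum_{\gamma}\omega(\gamma)[\gamma]=0$ in $H_{1}(H;{\mathbb Z}_{2})$.

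From now on $G=G_{1}\cup G_{2}$ is a disjoint union of two connected graphs, and $\omega_{i}$ is a weight on $G_{i}$ over ${\mathbb Z}_{m}$. Orient each cycle arbitrarily. We call a spatial embedding $f$ of $G$ {\it admissible} if $\lk(f(\gamma),f(\gamma'))=0$ for all $\gamma\in\Gamma(G_{1})$ and $\gamma'\in\Gamma(G_{2})$ with $\omega_{1}(\gamma)\neq0$ and $\omega_{2}(\gamma')\neq0$. This is the hypothesis on linking numbers in \cite{FN}. For such an $f$ put
\[
\beta_{\omega_{1},\omega_{2}}(f)=
\sum_{\gamma\in\Gamma(G_{1})}\ \sum_{\gamma'\in\Gamma(G_{2})}
\omega_{1}(\gamma)\,\omega_{2}(\gamma')\,a_{3}\bigl(f(\gamma)\cup f(\gamma')\bigr)\in{\mathbb Z}_{m},
\]
where $a_{k}$ is the coefficient of $z^{k}$ in the Conway polynomial. This value does not depend on the chosen orientations (Remark \ref{orientation}). The following are Theorems 2.2 and 2.3 of \cite{FN}.

\begin{Theorem}\label{main}
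Let $f$ be an admissible spatial embedding of $G$.
\begin{enumerate}
\item If both weights are weakly balanced on edges, then edge-homotopy preserves $\beta_{\omega_{1},\omega_{2}}(f)$.
\item If both weights are weakly balanced on adjacent pairs, then vertex-homotopy preserves $\beta_{\omega_{1},\omega_{2}}(f)$.
\end{enumerate}
\end{Theorem}

Modulo two, a condition on one weight suffices.

\begin{Theorem}\label{modtwo}
Let $m=2$, and let $f$ be an admissible spatial embedding of $G$.
\begin{enumerate}
\item If one of the weights is totally balanced, then edge-homotopy preserves $\beta_{\omega_{1},\omega_{2}}(f)$.
\item If one of the weights is both totally balanced and weakly balanced on adjacent pairs, then vertex-homotopy preserves $\beta_{\omega_{1},\omega_{2}}(f)$.
\end{enumerate}
\end{Theorem}

\section{Proofs of Theorems \ref{main} and \ref{modtwo}}

The Conway polynomial is the invariant of oriented links which is $1$ on the unknot and satisfies
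\begin{equation}\label{skein}
a_{k}(L)-a_{k}(L')=\varepsilon\,a_{k-1}(L_{0}),
\end{equation}
where $L'$ and $L_{0}$ arise from $L$ by changing and by smoothing a crossing of sign $\varepsilon$. We use this relation and its two first consequences: the polynomial of a split link is zero, and $a_{1}=\lk$ for $2$-component links \cite{kauffman}.\footnote{For the first, apply \eqref{skein} to a nugatory crossing joining the two parts. For the second, lift one component above the other. Each smoothing is a knot, and $a_{0}=1$ for knots because crossing changes preserve $a_{0}$.} Recall that $\lk(J,K)$ is the sum of the signs of the crossings at which $J$ passes under $K$.

We begin with a direct proof of the crossing change formula \cite[Lemma 3.1]{FN}.

\begin{Lemma}\label{lift}
Let $L=A\cup K$ be an oriented $2$-component link with $\lk(A,K)=0$. Let $L'$ arise by changing a self crossing of $A$ of sign $\varepsilon$, and let $J$ be either of the two knots into which the smoothing of this crossing divides $A$. Then
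\[
a_{3}(L)-a_{3}(L')=-\varepsilon\lk(J,K)^{2}.
\]
\end{Lemma}

\begin{proof}
Write $L_{0}=J\cup X\cup K$ and $n=\lk(J,K)$, so that $\lk(X,K)=-n$. By \eqref{skein} we must show that $a_{2}(L_{0})=-n^{2}$.

First change, one at a time, the crossings at which $J$ passes under $X$. Smoothing any of them fuses $J$ and $X$ into a knot whose linking number with $K$ is $n-n=0$. So $a_{2}$ does not change, and afterwards $\lk(J,X)=0$.

Next change the crossings at which $J$ passes under $K$. Smoothing any of them fuses $J$ and $K$ into a knot whose linking number with $X$ is $0-n$. Their signs add up to $n$, so $a_{2}$ increases by $n^{2}$ in total. Now $J$ lies above $X\cup K$ and the link is split. Hence $a_{2}(L_{0})+n^{2}=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{modtwo}]
Let $g$ arise from $f$ by changing one crossing $c$ between edges $e$ and $e'$, which are equal in case (1) and adjacent in case (2). The hypotheses are symmetric, so we may assume that these edges lie in $G_{1}$. No crossing between $G_{1}$ and $G_{2}$ is changed, so $g$ is again admissible.

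Join the two preimages of $c$ by an arc $P\subset e\cup e'$, and let $J$ be the knot obtained by closing up $f(P)$ at $c$. Only the cycles $\gamma\in\Gamma_{e,e'}(G_{1})$ are affected by the change, and all of them contain $P$. Thus for all of them the smoothing of $c$ cuts off the same knot $J$. The sign $\varepsilon$ of $c$ is also the same for all of them, since a direction of $P$ directs both strands at $c$, and reversing both strands preserves the sign. Applying Lemma \ref{lift} to each pair of cycles with nonzero weights, we get
\begin{equation}\label{product}
\beta_{\omega_{1},\omega_{2}}(g)-\beta_{\omega_{1},\omega_{2}}(f)
=\varepsilon\Biggl(\sum_{\gamma\in\Gamma_{e,e'}(G_{1})}\omega_{1}(\gamma)\Biggr)
\Biggl(\sum_{\gamma'\in\Gamma(G_{2})}\omega_{2}(\gamma')\lk(J,f(\gamma'))^{2}\Biggr).
\end{equation}
In Theorem \ref{main} the first sum is zero by hypothesis.

In Theorem \ref{modtwo}, suppose first that $\omega_{1}$ is the weight satisfying the hypothesis. Then the first sum is again zero: in case (2) this is assumed, and in case (1) the sum is the coefficient of $e$ in $\sum\omega_{1}(\gamma)[\gamma]=0$. Otherwise $\omega_{2}$ is totally balanced. Since $n^{2}\equiv n\pmod 2$, the second sum is then the mod $2$ linking number of $J$ with the image of $\sum\omega_{2}(\gamma')[\gamma']=0$, so it is zero.
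\end{proof}

\begin{Remark}\label{orientation}
The proof above is valid for any fixed orientations of the cycles. To see that they do not matter, note that the right side in Lemma \ref{lift} is independent of the orientation of $L$. Self crossing changes turn $L$ into a trivial link \cite{milnor54}: once $K$ is unknotted, $A$ is null-homotopic in $S^{3}-K$ because $\lk(A,K)=0$. Summing Lemma \ref{lift} along these changes expresses $a_{3}(L)$ without reference to orientations. Compare \cite[Theorem 2.2]{nikkuni}.
\end{Remark}

\section{An integer-valued invariant}

The main application in \cite{FN} is the existence of infinitely many edge-homotopy classes, and of infinitely many vertex-homotopy classes, which contain no split embedding although all constituent links are link-homotopically trivial. It is obtained there from two families of diagrams \cite[Examples 4.3 and 5.4]{FN}, and the members of the second family are distinguished by a result of \cite{MT}. We give one family which serves for both relations and requires only Section 3.

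Let $K_{3,3}$ have vertices $x_{i},y_{j}$ and edges $e_{ij}$ directed from $x_{i}$ to $y_{j}$, where $1\le i,j\le3$. For a permutation $\sigma$ of $\{1,2,3\}$, deleting the three edges $e_{i\sigma(i)}$ leaves a hexagon $\gamma_{\sigma}$. Define a weight over ${\mathbb Z}$ by $\omega(\gamma_{\sigma})=\sgn\sigma$ and $\omega=0$ on the other cycles. Let $s(\gamma),t(\gamma)\in\{0,\pm1\}$ be the coefficients of $e_{11}$ and $e_{22}$ in an oriented cycle $\gamma$.

\begin{Proposition}\label{weight}
The weight $\omega$ is weakly balanced on edges and on adjacent pairs. Moreover, summing over all cycles,
\[
\sum\omega s^{2}=\sum\omega t^{2}=0,\qquad \sum\omega st=3 .
\]
\end{Proposition}

\begin{proof}
The two permutations with a prescribed value $\sigma(i)=j$ have opposite signs. Two adjacent edges lie in $\gamma_{\sigma}$ exactly when the third edge at their common vertex is deleted, and $e_{ij}$ lies in $\gamma_{\sigma}$ exactly when $\sigma(i)$ is one of the two values other than $j$. This proves both balance conditions, and balance on $e_{11}$ and $e_{22}$ says that $\sum\omega s^{2}=\sum\omega t^{2}=0$.

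Three hexagons contain both $e_{11}$ and $e_{22}$. Two of them come from the permutations of order three. They have $e_{11},e_{22},e_{33}$ as alternate edges, so $\omega=st=1$. The third is $\gamma_{(12)}=x_{1}y_{1}x_{3}y_{2}x_{2}y_{3}$, for which $\omega=st=-1$.
\end{proof}

\begin{Example}
Let $G_{1}$ and $G_{2}$ be copies of $K_{3,3}$, with edges $e_{ij}$ and $e'_{ij}$ respectively. Embed $G_{1}$ inside a ball $B$ and $G_{2}$ outside it. Given $k\ge1$, push a thin finger of $e_{11}$ out of $B$, wind it $k$ times positively around $e'_{11}$ and once positively around $e'_{22}$, and bring it back into $B$ until its tip lies over $e_{22}$. Thus the core of the finger, closed up in $B$, has linking number $ks(\gamma')+t(\gamma')$ with each cycle $\gamma'$ of $G_{2}$. So far this is an isotopy, so the embedding is split and $\beta_{\omega,\omega}=0$. Now change one of the two crossings of the tip with $e_{22}$, and call the result $f_{k}$.

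All linking numbers between $G_{1}$ and $G_{2}$ are still zero, and $K_{3,3}$ has no two disjoint cycles. Hence $f_{k}$ is admissible, and its constituent links are link-homotopically trivial as in Remark \ref{orientation}.

Let $\varepsilon$ be the original sign of the changed crossing with respect to the directions of the edges. In a cycle $\gamma$ containing $e_{11}$ and $e_{22}$ its sign is $\varepsilon s(\gamma)t(\gamma)$, and each knot obtained by smoothing it runs along one side of the finger and otherwise stays in $B$. Lemma \ref{lift} and Proposition \ref{weight} give
\[
\beta_{\omega,\omega}(f_{k})
=\varepsilon\Bigl(\sum\omega st\Bigr)\Bigl(\sum\omega\,(ks+t)^{2}\Bigr)
=\varepsilon\cdot3\cdot6k=\pm18k .
\]
By Theorem \ref{main}, the embeddings $f_{1},f_{2},\ldots$ are pairwise inequivalent under edge-homotopy and under vertex-homotopy, and none of them is equivalent under either relation to a split embedding.
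\end{Example}

\end{document}
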